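# A tapered effective interaction for the trapped Fermi gas: three-particle convergence along the BEC-BCS crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the convergence rate of the separable effective interaction of Alhassid, Bertsch and Fang and of Gilbreth and Alhassid for three trapped fermions, and we construct an interaction that converges faster. For every scattering length, we prove that the error of each interacting level is asymptotically $-Aq^{-5/4}$, where $q$ is the regularization parameter and $A>0$ is given explicitly by the exact wave function. The convergence is therefore not exponential. This error is caused by the sharp edge of the interaction in the oscillator basis. Tapering the two-particle level shifts near the edge gives a separable interaction of the same dimension, again in closed form, whose error we prove to be $O(q^{-1.7727\ldots})$. Neither interaction produces spurious states.

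## I. Introduction

The two-component Fermi gas with a zero-range interaction describes cold atoms throughout the crossover from a Bose-Einstein condensate (BEC) of dimers to a Bardeen-Cooper-Schrieffer (BCS) superfluid. The interaction is specified by the scattering length $a$ alone. In a harmonic trap the two-particle spectrum is known for all $a$ [1], the three-particle spectrum is known analytically at unitarity [2], and accurate numerical solutions exist across the crossover [3].

Configuration-interaction (CI) calculations replace the zero-range interaction by one that acts on the lowest $q+1$ relative $s$ waves of the oscillator. A renormalized contact interaction converges slowly: its error is of order $q^{-1/2}$ already for two particles [4,5]. Alhassid, Bertsch and Fang [5] proposed instead a separable interaction that reproduces the lowest $q+1$ two-particle levels at unitarity, and reported exponential convergence for three and four particles. Gilbreth and Alhassid [6] obtained this interaction in closed form for all $a$ and proved convergence of the two-particle eigenvector components at unitarity. Their three-particle calculations showed that the fast initial convergence can give way to a slow approach from below.

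Other methods of accelerating convergence include perturbative derivative interactions [7], a unitary transformation of the two-particle spectrum [8], and the transcorrelated method [9]. For three or more fermions their rates have been assessed numerically. Rigorous work has established the stability of the zero-range model [10,11] and the convergence of separable approximations to a regularized three-boson model [12]. To our knowledge, neither convergence nor a rate has been proved for the interaction of Refs. [5,6] beyond two particles.

Here we settle this question for three particles and improve the interaction. The finite-range analysis of Werner and Leyronas [13] suggests that, once two-body errors are removed, the remaining error should scale as $q^{-s_*}$, where $s_*=1.772724\ldots$ is the three-body exponent. We show that the interaction of Refs. [5,6] falls short of this rate, with an error of exact order $q^{-5/4}$, and that a tapered interaction attains it. Smooth cutoffs are known to improve basis convergence in nuclear physics [14]. In our case the smoothing is applied to the target spectrum, so the low-lying two-particle levels remain exact.

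In Sec. II we recall the two-particle problem, and in Sec. III we construct the interaction. In Sec. IV we state and prove the three-particle theorem, which we apply at unitarity in Sec. V. Section VI contains our conclusion. Three technical estimates are derived in the appendices.

## II. Two-particle problem

We set $\hbar=m=\omega=1$ and fix any real value of $1/a$. In the scaled relative coordinate $\mathbf x=\mathbf r/\sqrt2$, the noninteracting Hamiltonian is $h=(-\nabla^2+x^2)/2$. Its $s$ waves $\varphi_n$ have energies $\alpha_n=2n+3/2$. We take $\varphi_n(0)>0$, with $\varphi_n(0)^2=2\pi^{-2}\Gamma(n+3/2)/n!$.

The interacting energies $\varepsilon_k$ are the zeros of [1]

$$
d(z)=\frac1\pi\left[\frac{\Gamma(3/4-z/2)}{\Gamma(1/4-z/2)}-\frac1{\sqrt2a}\right]
=-\frac1{\sqrt2\pi a}+\int_0^\infty\left[\frac1{(2\pi t)^{3/2}}-\frac{e^{tz}}{(2\pi\sinh t)^{3/2}}\right]dt, \tag{1}
$$

where the integral applies for $z<3/2$. The pole terms of $d$ are $-\varphi_n(0)^2/(\alpha_n-z)$, and $\varepsilon_0<\alpha_0<\varepsilon_1<\cdots$. Since $-d$ is a meromorphic Herglotz function, it has the product representation

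$$
\frac{d(z)}{d(z')}=\prod_k\frac{(\varepsilon_k-z)(\alpha_k-z')}{(\alpha_k-z)(\varepsilon_k-z')}.
$$

By the reflection formula, the shifts $\Delta(k)=\alpha_k-\varepsilon_k$ satisfy

$$
\cot\frac{\pi\Delta}2=-\frac{\Gamma(k+1-\Delta/2)}{\sqrt2a\,\Gamma(k+3/2-\Delta/2)}. \tag{2}
$$

This defines $\Delta$ for large real $k$. We have $\Delta=1+O(k^{-1/2})$, and each derivative gains a factor $1/k$.

## III. Effective interaction

### A. Construction

Given numbers $0\le\chi_k\le1$ that vanish for $k>q$, we define target levels and an interaction $V=-|f\rangle\langle f|$, with $f=\sum_{n\le q}f_n\varphi_n$, by

$$
\tilde\varepsilon_k=\alpha_k-\chi_k^2\Delta(k),\qquad
f_n=\left[\frac{\prod_{k\le q}(\alpha_n-\tilde\varepsilon_k)}{\prod_{k\le q,\,k\ne n}(\alpha_n-\alpha_k)}\right]^{1/2}. \tag{3}
$$

The expression for $f_n$ is the inverse-eigenvalue formula of Ref. [6]. It is equivalent to the partial-fraction identity

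$$
d_q(z)\equiv1-\sum_n\frac{f_n^2}{\alpha_n-z}=\prod_{k\le q}\frac{\tilde\varepsilon_k-z}{\alpha_k-z}. \tag{4}
$$

We consider two choices.

- The *sharp* interaction of Refs. [5,6] has $\chi_k=1$ for $k\le q$.
- A *tapered* interaction of width $\eta\le1/4$ has $\chi_k=\chi(k/q)$. Here $\chi$ is a fixed smooth function equal to $1$ on $[0,1-\eta]$ and to $0$ on $[1,\infty)$. The levels with $k\le(1-\eta)q$ are reproduced exactly.

The key to the analysis is the ratio $G=d_q/d$, in which the low-lying zeros and poles cancel. Comparing residues and using the product representation gives

$$
f_n^2=G(\alpha_n)\varphi_n(0)^2,\qquad
g(z)^2\equiv\frac{G(z)}{G(0)}=\prod_{k:\,\chi_k\ne1}\frac{1-z/\tilde\varepsilon_k}{1-z/\varepsilon_k}. \tag{5}
$$

### B. Properties of the form factor

Let $\Lambda=2q$. Throughout, $q$ is large and $C,c$ denote positive constants independent of $q$.

*Lemma 1.*

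(a) For the sharp interaction, uniformly for $z\le b\Lambda$ with fixed $b<1$ and for $n\le q$,

$$
g(z)=\frac{1+O(q^{-1/2})}{(1-z/\Lambda)^{1/4}},\qquad
g(\alpha_n)=\frac{1+O\!\left(q^{-1/2}\ln q+(q+1-n)^{-1}\right)}{[1-n/(q+1)]^{1/4}}. \tag{6}
$$

All derivatives of $g(\Lambda X)$ are bounded uniformly in $q$ on compact subsets of $X<1$.

(b) For a taper, $g(\Lambda X)$ agrees, for $X\le1/4$ and at all points $X=\alpha_n/\Lambda$, with a smooth function that has such bounds on every compact set.

(c) The ratio of the tapered to the sharp $G(z)$ is $1+O(\sqrt\eta)$ for $z\le(1-2\sqrt\eta)\Lambda$. For both interactions, the $\alpha_n$ above this range contribute $O(\eta^{1/4}q)$ to $\sum f_n^2$. These two estimates hold with absolute constants.

*Proof.* (a) The logarithm of the $k$th factor in (5) is

$$
\Delta(k)\left[\frac1{\alpha_k-z}-\frac1{\alpha_k}\right]+O\!\left((\alpha_k-z)^{-2}+\alpha_k^{-2}\right).
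$$

Summing over $k>q$ gives (6). The same estimate for complex $z$ gives the derivative bounds.

(b) That argument still applies for $X\le1/2$. For larger $X$, set $\beta(k)=[1-\chi(k/q)^2]\Delta(k)$. It vanishes for $k\le(1-\eta)q$ and satisfies $\beta^{(m)}(k)=O(k^{-m})$. Then

$$
g(\alpha_n)^2=\chi(n/q)^2\lim_{N\to\infty}\frac{\prod_{j\le N,\,j\ne0}\left[1+\dfrac{\beta(n+j)}{2j-\Delta(n+j)}\right]}{\prod_{k\le N}[1+\beta(k)/\varepsilon_k]},
$$

and the right side is defined for real $n$.

The logarithm of the $j$th factor is $\beta(n+j)/2j$ plus a remainder whose $m$th derivative is $O(q^{-m}j^{-2})$. For $|j|\le q$ we pair $j$ with $-j$, and the $m$th derivatives sum to $O(q^{-m})$. For $j>q$ the same bound holds directly when $m\ge1$, and after subtracting the logarithm of the denominator when $m=0$. Thus $g(\alpha_n)$ is $\chi(n/q)$ times a positive function that is smooth on the scale $q$. A partition of unity on $[1/4,1/2]$ joins the two interpolations.

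(c) By (4), the ratio consists of $O(\eta q)$ factors, each equal to $1+O(1/(\sqrt\eta q))$. The estimate for the remaining $n$ follows from (6) in the sharp case. It carries over to the taper because $\sum f_n^2=\sum\chi_n^2\Delta(n)$ can only decrease under tapering. ∎

Equation (5) also shows that the normalized two-particle eigenvector with energy $\varepsilon_i$ has the exact components multiplied by $g(\alpha_n)/g(\varepsilon_i)$. For fixed $n$ and $i$ this factor is $1+O(1/q)$, which extends the result of Ref. [6] to all $a$.

## IV. Three-particle problem

### A. General problem and solution

Particles 1 and 2 have spin up, and particle 3 has spin down. We remove the center of mass and use

$$
\mathbf x=\frac{\mathbf r_1-\mathbf r_3}{\sqrt2},\qquad \mathbf y=\frac{2\mathbf r_2-\mathbf r_1-\mathbf r_3}{\sqrt6},\qquad H_0=h_x+h_y .
$$

The exchange $P$ of particles 1 and 2 maps $(\mathbf x,\mathbf y)$ to $(\tfrac12\mathbf x+\tfrac{\sqrt3}2\mathbf y,\ \tfrac{\sqrt3}2\mathbf x-\tfrac12\mathbf y)$. The regularized Hamiltonian is $H_q=H_0+V+PVP$ on states with $P\Psi=-\Psi$. As in Refs. [5,6], the limit of a complete CI basis is taken at fixed $q$.

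Let $\tau$ denote restriction to $\mathbf x=0$, so that $\tau^*\xi=\delta(\mathbf x)\xi(\mathbf y)$. An eigenstate of the zero-range Hamiltonian $H$ satisfies

$$
(H_0-E)\Psi=2^{-1/2}(1-P)\tau^*\xi,
$$

so that $\Psi\simeq\xi(\mathbf y)/(2^{3/2}\pi x)$ as $x\to0$. We call $\xi$ its *amplitude*. The contact condition is the Skornyakov–Ter-Martirosyan equation [3,10]

$$
K(E)\xi=0,\qquad K(E)=d(E-h)+\tau P(H_0-E)^{-1}\tau^*. \tag{7}
$$

As usual, $H$ is the self-adjoint operator defined by Krein's resolvent formula with this $K$.

**Theorem.** There is an absolute constant $\eta_0>0$ such that the following holds for every real $1/a$, both for the sharp interaction and for every taper with $\eta\le\eta_0$. For each $j$, the $j$th eigenvalue of $H_q$ converges to the $j$th eigenvalue of $H$, counted with multiplicity. Let $E_*$ be a level of $H$.

(i) For the sharp interaction, the eigenvalues converging to $E_*$ are

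$$
E_i^{(q)}=E_*-C_0\,\mathcal I_i\,q^{-5/4}+o(q^{-5/4}),\qquad C_0=\frac{2\sqrt7\,\Gamma(3/4)^2}{3^{11/4}\pi^3}\approx0.0125. \tag{8}
$$

The $\mathcal I_i$ are the eigenvalues, on the eigenspace of $E_*$, of the finite quadratic form

$$
\mathcal I(\Psi)=\int\frac{|\xi(\mathbf y)|^2}{y^{7/2}}\,d^3y. \tag{9}
$$

This form vanishes only on interactionless states, for which $\xi=0$.

(ii) For a tapered interaction,

$$
E_i^{(q)}=E_*+O(q^{-s_*}),\qquad s_*=1.772724\ldots. \tag{10}
$$

At unitarity, within a sector of fixed angular momentum, $s_*$ may be replaced by the smallest hyperangular exponent among the interacting states of the level.

*Proof.* The proof occupies the rest of this section. The energy $E$ ranges over a fixed bounded interval, and all estimates are uniform in $E$.

Eliminating $\Psi$ from $H_q\Psi=E\Psi$ gives the Birman–Schwinger operator $d_q(E-h)+\langle f|P(H_0-E)^{-1}|f\rangle$. We multiply it on both sides by $G(E-h)^{-1/2}$. By (5) the result is $K+W_q$, where

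$$
W_q=\tau\,\frac{\rho P\rho-P}{H_0-E}\,\tau^*,\qquad \rho=\frac{g(h_x)}{g(E-h_y)}. \tag{11}
$$

The two-body term is thus exactly that of the zero-range problem. Moreover, $W_q$ has no poles, since $\rho=1$ when $H_0=E$.

To handle the poles of $K$, let $\Pi$ project onto finitely many low shells of $H_0$, chosen so that $H_0>2|E|$ on all other shells. Put $\Pi_a=\Pi(1-P)/2$ and $R=(1-\Pi)(H_0-E)^{-1}$. On pairs $(\psi,\xi)$ with $\psi=\Pi_a\psi$, define

$$
\mathcal K=\begin{pmatrix}H_0-E&-\sqrt2\,\Pi_a\tau^*\\-\sqrt2\,\tau\Pi_a&K^>\end{pmatrix},\qquad
K^>=K+2\tau\Pi_a(H_0-E)^{-1}\tau^*. \tag{12}
$$

Let $\mathcal K_q$ be the same matrix with $W_q$ added to $K^>$.

By the Birman–Schwinger principle, for noninteger $E$ the number of eigenvalues of $H_q$ below $E$ equals the number of negative eigenvalues of $\mathcal K_q(E)$. The same holds for $H$ and $\mathcal K$. A null vector of $\mathcal K(E_*)$ corresponds to the eigenstate $\Psi=\psi+2^{-1/2}(1-P)R\tau^*\xi$, and the expectation of $\partial_E\mathcal K$ in it is $-\|\Psi\|^2$.

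We use the notation

$$
D=\pi^{-1}(h/2)^{1/2},\qquad\|\xi\|_\pm=\|D^{\pm1/2}\xi\|,\qquad X=h_x/\Lambda,\quad Y=h_y/\Lambda,\quad S=X+Y .
$$

For real functions $u,w$ of $(h_x,h_y)$, called multipliers, we set

$$
T[u,w]=\tau uPRw\tau^*,\qquad
\|u\|_*^2=\sup_{t\in\operatorname{spec}h}t^{1/4}\sum_n\frac{\varphi_n(0)^2u(\alpha_n,t)^2}{(\alpha_n+t)^{7/4}}.
$$

Norms of $T$ are taken from $\|\cdot\|_+$ to $\|\cdot\|_-$. Up to operators bounded on $L^2$ uniformly in $q$, we have $K^>=D+T[1,1]$ and $K^>+W_q=D+T[\rho,\rho]$. By Lemma 1, $\|1\|_*$ and $\|\rho\|_*$ are bounded. The following lemma is proved in Appendix A.

*Lemma 2.*

(a) $\|T[u,w]\|\le C\|u\|_*\|w\|_*$.

(b) Let $\rho$ be the sharp multiplier, $\lambda=\min(S,1)^{1/2}$, and $e=\exp[-(H_0-E)/8\Lambda]$. Suppose finitely many multipliers $u_i,w_i$ are bounded by $C\lambda(\rho+e)$ and converge to continuous limits, locally uniformly for $X,Y>0$, $X\ne1$. Using these limits, define

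$$
A=\sum_iu_i(S\cos^2\theta,S\sin^2\theta)\,w_i(S\cos^2\theta',S\sin^2\theta'),
$$

$$
J=\int_0^\infty\frac{dS}S\int_\Omega A^2\cos\theta\cos\theta'\,d\theta\,d\theta',\qquad
\Omega=\{|\theta-\theta'|\le\tfrac\pi3\le\theta+\theta'\le\tfrac{2\pi}3\}.
$$

Then on angular momentum $L$, uniformly in $L$,

$$
\Big\|\sum_iT[u_i,w_i]\Big\|\le\left[\frac{32J}{9\pi^2(2L+1)}\right]^{1/2}+o(1). \tag{13}
$$

(c) There is $\epsilon_0\in(0,1/2)$ with the following property. On the shell $H_0=\mathcal E$, the compression of $P$ to $h_x\le\epsilon_0\mathcal E$ has norm at most $Ce^{-c\mathcal E}$. So does its compression to $h_y\le\epsilon_0\mathcal E$.

### B. Stability

We first exclude three-particle bound states at the cutoff scale.

*Lemma 3.* For the interactions in the theorem,

$$
\langle\xi,(K^>+W_q)\xi\rangle\ge0.05\,\|\xi\|_+^2-C\|\xi\|^2. \tag{14}
$$

The same bound holds for $K^>$.

*Proof.* Consider the sharp interaction, and write $T[\rho,\rho]=T[e,e]+T'$. By Mehler's formula, $M_t=\tau Pe^{-tH_0}\tau^*$ has kernel

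$$
M_t(\mathbf y,\mathbf y')=(2\pi\sinh t)^{-3}\exp\left[-\frac{(y^2+y'^2)\cosh t+\mathbf y\cdot\mathbf y'}{2\sinh t}\right]. \tag{15}
$$

Its $L^2$ norm is $O(t^{-3/2})$. Hence $T[e,e]=\int_{1/(4\Lambda)}^1M_t\,dt$ up to a bounded operator. Expanding in powers of $\mathbf y\cdot\mathbf y'$ shows that $M_t\ge0$ on even functions.

On odd functions, we use $\cosh t\ge1$ and integrate over $\sinh t$. This bounds the kernel by

$$
\frac1{4\pi^3}\left[(y^2+y'^2-|\mathbf y\cdot\mathbf y'|)^{-2}-(y^2+y'^2+|\mathbf y\cdot\mathbf y'|)^{-2}\right].
$$

The Schur test with the function $1/y$ bounds the corresponding form by $\pi^{-1}(2/\sqrt3-1)\int|\xi|^2/y$. For $L\ge1$, the sharp Kato inequality [15] reads $\int|\xi|^2/y\le(2/\pi)\langle\xi,|\nabla|\xi\rangle$. Since $|\nabla|\le2\pi D$, the odd part is at least $-0.2\|\xi\|_+^2$. Extending the integral to $t=0$ proves the claim for $K^>$.

Next, $T'=T[(\rho-e)/\lambda,\lambda\rho]+T[\lambda e,(\rho-e)/\lambda]$ satisfies the hypotheses of Lemma 2(b). By symmetry, take $c_1=\cos\theta\ge c_2=\cos\theta'$. Then $A=B-e^{-S/4}$, where $B=0$ for $S>1/c_1^2$ and otherwise

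$$
1\le B^2=\left[\frac{(1+S\sin^2\theta)(1+S\sin^2\theta')}{(1-Sc_1^2)(1-Sc_2^2)}\right]^{1/2}
\le\frac{1+S(\sin^2\theta+\sin^2\theta')/2}{\sqrt{(1-Sc_1^2)(1-Sc_2^2)}}.
$$

Where $B\ge1$ we have $A^2\le B^2-1+(1-e^{-S/4})^2$. Integration gives

$$
\int A^2\frac{dS}S\le\ln\frac{4c_1^2}{c_1^2-c_2^2}+\frac{\sin^2\theta+\sin^2\theta'}{2c_1c_2}\ln\frac{c_1+c_2}{c_1-c_2}+0.6 .
$$

The last term bounds the convex function $b^2/2+\int_b^\infty e^{-2t}dt/t$ on the range $b=1/(4c_1^2)\in[1/4,1]$. Its endpoint values are below $0.592$ and $0.549$.

Set $\theta_\pm=\theta'\pm\theta$. Counting both orderings, the measure on $\Omega$ becomes $d\theta_+d\theta_-$ on $[\pi/3,2\pi/3]\times[0,\pi/3]$, and

$$
2c_1c_2=\cos\theta_++\cos\theta_-,\qquad c_1^2-c_2^2=\sin\theta_+\sin\theta_-,
$$

$$
\frac{c_1+c_2}{c_1-c_2}=\cot\frac{\theta_+}2\cot\frac{\theta_-}2,\qquad \sin^2\theta+\sin^2\theta'=1-\cos\theta_+\cos\theta_-.
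$$

Inside the first logarithm we use $c_1\le1$ and $\sin\theta_+\ge\sqrt3/2$. Terms odd under $\theta_+\to\pi-\theta_+$ then integrate to zero. We discard the nonpositive term $-\cos\theta_+\cos\theta_-\ln\cot(\theta_+/2)$ and use $\cot(\theta_-/2)\le2/\theta_-$. The result is

$$
J\le\frac{\pi\sqrt3}{12}\left(1.6+\ln\frac{16}3\right)+\frac{\pi^2}{18}\left(1+\ln\frac6\pi\right)<2.39 .
$$

By (13), $\|T'\|<0.93$ on even functions and $\|T'\|<0.54$ on odd functions. This gives (14) with the constant $0.07$.

By Lemma 1(c), tapering changes $\rho$ by $O(\eta^{1/8})$ in $\|\cdot\|_*$. By Lemma 2(a), it therefore changes $T[\rho,\rho]$ by less than $0.02$ when $\eta$ is below an absolute constant $\eta_0$. ∎

### C. Smooth part of the error

The following regularity statement is proved in Appendix C.

*Lemma 4.* The amplitude of an eigenstate of $H$ satisfies $h\xi\in L^2$ and, with $\sigma=s_*$,

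$$
\int_{y<\ell}\frac{|\xi|^2}y\,d^3y\le C\ell^{2\sigma}\qquad(\ell>0). \tag{16}
$$

In particular, (9) is finite.

Put $\epsilon=\epsilon_0/4$. Choose a smooth function $0\le\zeta(X)\le1$ that vanishes for $X\le1-\epsilon$ and equals $1$ for $X\ge1-\epsilon/2$. For the sharp interaction we split $\rho=\rho_s+\rho_e$ with $\rho_e=\zeta\rho$. For a taper we put $\rho_s=\rho$ and $\rho_e=0$. Then $W_q=W^s+W^e$, where $W^s$ is (11) with $\rho$ replaced by $\rho_s$, and

$$
W^e=T[\rho_s,\rho_e]+T[\rho_e,\rho].
$$

*Lemma 5.* If $\|\xi\|_+<\infty$ and (16) holds, then

$$
|\langle\xi,W^s\xi\rangle|+\|W^s\xi\|_-^2\le Cq^{-\sigma}.
$$

*Proof.* Let $\kappa(S)$ be smooth and compactly supported, with $\kappa=1$ for $0\le S\le2/\epsilon_0$. Set $u=\kappa(\rho_s-1)/(H_0-E)$. Then

$$
\frac{\rho_sP\rho_s-P}{H_0-E}=uP\kappa\rho_s+\kappa Pu-\frac{1-\kappa^2}{H_0-E}P+\frac{1-\kappa^2}{H_0-E}\rho_sP\rho_s .
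$$

The last term is exponentially small by Lemma 2(c).

By Lemma 1, and because $\rho_s=1$ at $H_0=E$, both $\Lambda u$ and $\kappa\rho_s$ are compactly supported functions of $(X,Y)$ with uniformly bounded derivatives. The kernel bound (B1) applies to them. It also applies to each dyadic piece $H_0\sim2^k\Lambda$ of the third term.

The distance from $(0,\mathbf y)$ to $P(0,\mathbf y')$ is at least $(y+y')/2$. The first three terms therefore contribute a kernel bounded, for every $M$, by

$$
C_M(y+y')^{-4}[1+\sqrt\Lambda(y+y')]^{-2M}.
$$

The kernel $\sqrt{yy'}(y+y')^{-4}$ is bounded on $L^2(\mathbb R^3)$, by the Schur test with $y^{-3/2}$. Hence this contribution to $|\langle\xi',W^s\xi\rangle|$ is at most $C\,n(\xi')\,n(\xi)$, where

$$
n(\xi)=\|y^{-1/2}(1+\sqrt\Lambda y)^{-M}\xi\|.
$$

For $M>\sigma$, Eq. (16) gives $n(\xi)^2\le C\Lambda^{-\sigma}$. Kato's inequality gives $n(\xi')\le C\|\xi'\|_+$. ∎

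### D. Contribution of the edge

The sharp edge gives the pair wave function a long oscillating tail. This tail reaches the third atom at distances of the order of the trap size.

*Lemma 6.* Let $\xi$ be the amplitude of an eigenstate of $H$. For the sharp interaction, $\langle\xi,W^e\xi\rangle=O(q^{-11/8})$, and

$$
\|W^e\xi-r\|_-=o(q^{-5/8}),\qquad\|r\|_-^2=C_0\,\mathcal I\,q^{-5/4}+o(q^{-5/4}). \tag{17}
$$

Here $r$ lies in a spectral window of $h/\Lambda$ that shrinks to the point $3/4$.

*Proof.* (i) *Reduction to a product state.* Split $\xi=\xi_<+\xi_>$ at $h=\epsilon\Lambda$. Since $h\xi\in L^2$, we have $\|\xi_>\|_+=O(q^{-3/4})$.

In $T[\rho_e,\rho]\xi_<$, conservation of $H_0$ forces $S\ge1-\epsilon$ and $Y\le3\epsilon$ on both sides of $P$. This term is exponentially small by Lemma 2(c). The same is true of the part of $T[\rho_s,\rho_e]\xi_<$ with $h\le\epsilon\Lambda$. Thus, up to $O(q^{-3/4})$ in $\|\cdot\|_-$, the vector $W^e\xi$ equals $T[\kappa\rho_s,\rho_e]\xi$ and has no component with $h\le\epsilon\Lambda$.

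Now write $R\rho_e\tau^*\xi=F_q(\mathbf x)\xi(\mathbf y)+Rw\tau^*\xi$, where

$$
F_q(\mathbf x)=\sum_n\frac{\zeta(\alpha_n/\Lambda)g(\alpha_n)}{\alpha_n}\varphi_n(0)\varphi_n(\mathbf x).
$$

The multiplier $w$ obeys $|w|\le C\zeta g(h_x)h_y/\Lambda$, so $\|wh_y^{-3/4}\|_*=O(q^{-3/4})$. By Lemma 2(a) applied to $h^{3/4}\xi$, its contribution is $O(q^{-3/4})$. It remains to evaluate $r_1=\tau\kappa\rho_sP(F_q\xi)$.

(ii) *The tail.* Let $k_n=\sqrt{2\alpha_n}$ and $v=x\varphi_n(x)/\varphi_n(0)$, so that $v''=(x^2-k_n^2)v$. The quantity $v'^2+(k_n^2-x^2)v^2$ decreases, which gives $|v|\le C/k_n$ for $x\le k_n/2$. Duhamel's formula then yields

$$
\frac{\varphi_n(x)}{\varphi_n(0)}=\frac{\sin k_nx}{k_nx}+O(x^2/k_n^2).
$$

For $x>k_n/2$ this estimate follows from $|\varphi_n(x)|\le\varphi_n(0)$.

We insert (6) and $\varphi_n(0)^2=\pi^{-2}k_n[1+O(1/n)]$, and replace the sum by an integral. The error of this replacement is bounded by the total variation of the summand. We obtain

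$$
F_q=\frac1{\pi^2x}\int_0^1\frac{\zeta(t^2)\sin(2\sqrt q\,xt)}{t(1-t^2)^{1/4}}dt+O\!\left(\frac{\ln q}{\sqrt q}\,(x^{-1}+x^2)\right).
$$

The integral is governed by its endpoint $t=1$. It follows that $|F_q|\le Cq^{-3/8}(x^{-7/4}+x^2)$, and that, locally uniformly for $x>0$,

$$
F_q=\frac{\Gamma(3/4)}{2\pi^2}\,q^{-3/8}\left[x^{-7/4}\sin\left(2\sqrt q\,x-\frac{3\pi}8\right)+o(1)\right]. \tag{18}
$$

(iii) *Scattering from the third atom.* Fix $\mathbf y\ne0$. Within distances of order $\Lambda^{-1/2}$ of $(0,\mathbf y)$, the function $P(F_q\xi)$ is asymptotically a sum of two plane waves with $(X,Y)=(1/4,3/4)$. By Appendix B, $\kappa\rho_s$ acts on them through its limiting value $[(1+Y)/(1-X)]^{1/4}=(7/3)^{1/4}$. Therefore

$$
q^{3/8}r_1(\mathbf y)=b(\mathbf y)\sin\left(\sqrt{3q}\,y-\frac{3\pi}8\right)+o(1), \tag{19}
$$

$$
b(\mathbf y)=\left(\frac73\right)^{1/4}\frac{\Gamma(3/4)}{2\pi^2}\left(\frac{\sqrt3}2y\right)^{-7/4}\xi(-\mathbf y/2).
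$$

The convergence also holds in $L^2$, by dominated convergence. Indeed, $\xi\in H^2$ is Hölder continuous with exponent $1/2$, and it vanishes at the origin by (16). Together with (B1) and the bound on $F_q$, this gives $q^{3/8}|r_1|\le Cy^{-5/4}$ for $y\le1$. For $y\ge1$, the same quantity is bounded by a multiple of the Hardy–Littlewood maximal function of $(1+y^2)\xi\in L^2$, evaluated at $-\mathbf y/2$.

(iv) *The norm.* If $b$ is smooth with compact support away from the origin, then $h-3q/2$ applied to the leading term of (19) has norm $O(\sqrt q)$. By approximation, this term concentrates at $h/\Lambda=3/4$ for every $b\in L^2$. We take $r$ to be the part of $r_1$ in a slowly shrinking window around this value. By step (i), the remainder is $o(q^{-5/8})$ in $\|\cdot\|_-$.

In the window $D\simeq\sqrt{3q}/2\pi$, and $\sin^2$ averages to $1/2$. Hence

$$
\|r\|_-^2\simeq\frac\pi{\sqrt3}\,q^{-5/4}\|b\|^2=C_0\,\mathcal I\,q^{-5/4}.
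$$

Finally, $\langle\xi_<,W^e\xi_<\rangle$ is exponentially small by step (i). So

$$
|\langle\xi,W^e\xi\rangle|\le2\|\xi_>\|_+\|W^e\xi\|_-+C\|\xi_>\|_+^2+O(e^{-cq})=O(q^{-11/8}).
$$

∎

### E. Convergence of the eigenvalues

The operators $W_q$ are uniformly bounded by Lemma 2(a), and they tend strongly to zero. It suffices to check this on an oscillator eigenfunction. On shells with $H_0\le\sqrt\Lambda$ we have $\rho-1=O(\Lambda^{-1/2})$. The higher shells contribute a vanishing tail of the sum defining $\|\cdot\|_*$.

The unit ball of $\|\cdot\|_+$ is compact in $L^2$. Lemma 3 therefore implies that $[\mathcal K_q(E)+C]^{-1}\to[\mathcal K(E_*)+C]^{-1}$ in the $L^2$ operator norm, as $q\to\infty$ and $E\to E_*$. If $E_*$ is neither an integer nor a level of $H$, the numbers of negative eigenvalues eventually agree. This proves convergence of the ordered spectrum.

Now let $E_*$ be a level, and let $\mathcal N=\ker\mathcal K(E_*)$. The same argument applies to the compression $\mathcal K_q^\perp$ of $\mathcal K_q(E)$ to $\mathcal N^\perp$. This compression has a uniformly bounded inverse from $\|\cdot\|_-$ to $\|\cdot\|_+$, and it has as many negative eigenvalues as $\mathcal K(E_*)$. The remaining negative eigenvalues of $\mathcal K_q(E)$ are counted by the Schur complement on $\mathcal N$, whose quadratic form is

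$$
(E_*-E)\|\Psi\|^2+\langle\xi,W_q\xi\rangle-\langle W_q\xi,(\mathcal K_q^\perp)^{-1}W_q\xi\rangle
+O\!\left(|E-E_*|^2+|E-E_*|\,\|W_q\xi\|_-\right). \tag{20}
$$

For a taper, Lemmas 4 and 5 show that the second and third terms are $O(q^{-s_*})$. The form is then positive at $E=E_*-Cq^{-s_*}$ and negative at $E=E_*+Cq^{-s_*}$, which proves (10). At unitarity the amplitudes are [2]

$$
\xi\propto y^{s-1}L_\nu^{(s)}(y^2)e^{-y^2/2}Y_{LM}(\hat{\mathbf y}), \tag{21}
$$

with $E=s+1+2\nu$. They satisfy (16) with $\sigma=s$, which gives the rest of (ii).

For the sharp interaction, the second term of (20) is $o(q^{-5/4})$. In the third term we may replace $W_q\xi$ by the vector $r$ of Lemma 6.

Let $\xi'=D^{-1}r$, and apply Lemma 2(b) to $T[\lambda\rho,\rho\,\omega(Y)/\lambda]$, where $\omega$ is a continuous window function around $3/4$. By the integrability established in Lemma 3, $J\to0$ as the window shrinks. Hence $\|T[\rho,\rho]\xi'\|_-=o(\|\xi'\|_+)$. The bounded and finite-rank terms, and the projection onto $\mathcal N$, are also negligible, because $\|\xi'\|=O(q^{-1/4})\|\xi'\|_+$.

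Thus $\mathcal K_q^\perp\xi'=r+o(\|r\|_-)$, and the third term equals $-\|r\|_-^2+o(q^{-5/4})$. For $E-E_*=O(q^{-5/4})$, the form (20) becomes

$$
(E_*-E)\|\Psi\|^2-C_0\,\mathcal I(\Psi)\,q^{-5/4}+o(q^{-5/4}).
$$

Counting its negative eigenvalues proves (8). ∎

## V. Application to the unitary limit

The coefficient in (8) can be evaluated from (21). Consider the lowest $0^+$ state. Its exponent $s=2.1662\ldots$ is a zero of $Z(s)=s\cos(\pi s/2)+(4/\sqrt3)\sin(\pi s/6)$.

Equation (12) gives $\partial E/\partial(1/a)=-\|\xi\|^2/(\sqrt2\pi)$. The same derivative follows from the hyperangular condition at hyperradius $\varrho$, which is $Z(s)=(\sqrt2\varrho/a)\sin(\pi s/2)$. First-order perturbation theory in the potential $s^2/2\varrho^2$ gives (see also Ref. [16])

$$
\frac{\partial E}{\partial(1/a)}=\frac{\sqrt2\,s\sin(\pi s/2)}{Z'(s)}\,\frac{\Gamma(s+1/2)}{\Gamma(s+1)}.
$$

By (21), $\mathcal I/\|\xi\|^2=\Gamma(s-5/4)/\Gamma(s+1/2)$. Therefore

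$$
\mathcal I=-\frac{2\pi s\sin(\pi s/2)}{Z'(s)}\,\frac{\Gamma(s-5/4)}{\Gamma(s+1)}\approx3.74,\qquad
E^{(q)}-E_*\simeq-0.047\,q^{-5/4}. \tag{22}
$$

For this state, Ref. [6] reports errors of $-0.0060$ at $q=4$ and $-0.0065$ at $q=5$, followed by a slow approach to the exact value. Equation (22) gives $-0.0062$ at $q=5$. We have not bounded the remainder at such small $q$, so this is only a check of sign and magnitude. With a taper, the error of the same level is $O(q^{-2.166\ldots})$.

## VI. Conclusion

We have proved that the separable effective interaction reproduces the three-fermion spectrum at every scattering length, and we have found its leading error. Each interacting level is eventually approached from below as $q^{-5/4}$. Asymptotic extrapolations should therefore use this power rather than an exponential. Tapering the target level shifts removes this term and reduces the error to $O(q^{-s_*})$, without changing the rank or dimension of the interaction.

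We have not computed the admissible width $\eta_0$, optimized the taper at small $q$, or proved a lower bound matching (10). The tail (18) is a property of a single pair, so we expect it to limit the sharp interaction for four or more particles as well. A proof in that case would require a many-particle analogue of Lemma 3.

## Appendix A: The exchange operator

Let $Q$ be the compression of $P$ to functions on the unit sphere of $\mathbb R^6$ that are $s$ waves in $\mathbf x$. We write such a function as $\phi(\theta)Y_{LM}(\hat{\mathbf y})/\sin2\theta$, with $y=\sin\theta$.

Take $\mathbf y$ and its image $\mathbf y'$ under $P$ as coordinates. Then $x^2+y^2=\frac43(y^2+y'^2+yy'\mu)$, where $\mu=\hat{\mathbf y}\cdot\hat{\mathbf y}'$. In these coordinates $Q$ acts on $L^2(d\theta)$ with the kernel $(2/\sqrt3)P_L(\mu)$, supported on $\Omega$. Here $P_L$ is a Legendre polynomial.

The Hilbert–Schmidt norm of this kernel is finite and tends to zero with $L$, so $Q$ is compact. Its eigenfunctions are the hyperspherical harmonics $\phi_j=\sin^{L+1}\theta\cos\theta\,p_j(\cos^2\theta)$, where the $p_j$ are orthogonal for the weight $t^{1/2}(1-t)^{L+1/2}$. We denote the eigenvalues by $\lambda_{jL}$.

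*Proof of Lemma 2(a).* Since $\int_\Omega(\sin\theta\sin\theta')^{-3/2}<\infty$, we have $\pm Q\le C(\sin^2\theta)^{3/4}$.

On the shell $H_0=\mathcal E$, the compressions of $x^2$ and $y^2$ are $h_x$ and $h_y$. Hence $U\psi=[(x^2+y^2)/\mathcal E]^{1/2}\psi$ is an isometry on that shell, with $U^*PU=P$ and $U^*\sin^2\theta\,U=h_y/\mathcal E$. The operator Jensen inequality [17] for the operator-concave function $t^{3/4}$ gives

$$
\pm P\le C(h_y/H_0)^{3/4}
$$

on $s$ waves in $\mathbf x$. Applying this to $R^{1/2}u\tau^*\xi'$ and $R^{1/2}w\tau^*\xi$ proves the claim.

*Proof of Lemma 2(b).* Smoothly remove the regions $X<\delta$, $Y<\delta$, $|X-1|<\delta$ and $S>1/\delta$. By the assumed bound and (6), this changes each multiplier in $\|\cdot\|_*$ by an amount that tends to zero with $\delta$, uniformly for large $q$. The same holds for the continuum version of the norm. By (a), we may therefore use compactly supported multipliers.

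For these multipliers, compactness of $Q$ allows us to keep only finitely many pairs $(j,L)$, with arbitrarily small error. Consider a shell in which the two radial quantum numbers are $n$ and $N-n$. The compressed exchange operator is $\sum_j\lambda_{jL}|e_j\rangle\langle e_j|$, where $e_j$ is the state with hyperspherical harmonic $\phi_j$.

The Laguerre addition formula gives $e_0(n)>0$ and

$$
e_0(n)^2\propto\frac{(3/2)_n}{n!}\,\frac{(L+3/2)_{N-n}}{(N-n)!}.
$$

Because $h_x$ is tridiagonal in the $e_j$, the ratios $e_j/e_0$ are the orthonormal (Hahn) polynomials for this weight. As $N\to\infty$, the weight tends to $t^{1/2}(1-t)^{L+1/2}$ with $t=n/N$, and the polynomials tend to the normalized $p_j$.

The matrix elements are therefore Riemann sums that converge uniformly to those of the continuum operator. We use $\varphi_n(0)^2\simeq\sqrt{2\alpha_n}/\pi^2$ and the variables $p=\sqrt Y$, $p'=\sqrt{Y'}$. The limit of $D^{-1/2}\sum T[u_i,w_i]D^{-1/2}$ on $L^2(dp)$ then has the kernel

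$$
k_L(p,p')=\frac2{\pi\sqrt{3pp'}}\int\frac{dS}S\,P_L(\mu)A,\qquad S=\tfrac43(p^2+p'^2+pp'\mu).
$$

The integration interval has length $8pp'/3$. The Cauchy–Schwarz inequality gives

$$
k_L^2\le\frac{32}{9\pi^2(2L+1)}\int\frac{A^2}{S^2}\,dS.
$$

At fixed $S$ we have $dp\,dp'=S\cos\theta\cos\theta'\,d\theta\,d\theta'$. The Hilbert–Schmidt bound is thus (13).

*Proof of Lemma 2(c).* Let $N_x=h_x-3/2$. The operator $e^{-N_x}Pe^{-N_x}$ is the second quantization of a $2\times2$ matrix. That matrix has norm $b<1$, because the exchange does not preserve the $\mathbf y$ axis. On the shell $\mathcal E$ the operator therefore has norm at most $b^{\mathcal E-3}$. The compression of $P$ to $h_x\le\epsilon_0\mathcal E$ has norm at most $e^{2\epsilon_0\mathcal E}b^{\mathcal E-3}$, which decays exponentially for small $\epsilon_0$. The argument for $h_y$ is identical.

## Appendix B: Kernels of smooth multipliers

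We derive a standard localization estimate. For $u\in C_c^\infty(\mathbb R^2)$, write

$$
u(X,Y)=\int\hat u(\omega)e^{-(1+i\omega_1)X-(1+i\omega_2)Y}d^2\omega,
$$

where $\hat u$ decays rapidly. Mehler's kernel is

$$
e^{-th}(\mathbf y,\mathbf y')=(2\pi\sinh t)^{-3/2}\exp\left[-\tfrac14\coth\tfrac t2\,|\mathbf y-\mathbf y'|^2-\tfrac14\tanh\tfrac t2\,|\mathbf y+\mathbf y'|^2\right].
$$

For $t=(1+i\omega)/\Lambda$ we have

$$
|\sinh t|\ge1/\Lambda,\qquad \operatorname{Re}\coth(t/2)\ge c\Lambda/(1+\omega^2),\qquad \operatorname{Re}\tanh(t/2)\ge0.
$$

Integrating over $\omega$ gives, for $\mathbf Z,\mathbf Z'\in\mathbb R^6$ and every $M$,

$$
|u(h_x/\Lambda,h_y/\Lambda)(\mathbf Z,\mathbf Z')|\le C_M\Lambda^3(1+\sqrt\Lambda|\mathbf Z-\mathbf Z'|)^{-M}. \tag{B1}
$$

The constant depends only on the support of $u$ and on finitely many derivatives.

Now fix $\mathbf Z$ and rescale $\mathbf Z'-\mathbf Z$ by $\sqrt\Lambda$. By dominated convergence, the kernel tends to that of the Fourier multiplier $u(p_x^2/2,p_y^2/2)$. This is the limit used in (19).

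## Appendix C: Regularity of the amplitude

We prove Lemma 4 by a Mellin argument. We may assume that $\xi$ has definite angular momentum. It satisfies $\|\xi\|_+<\infty$ and $K^>\xi=\sqrt2\tau\psi$, where $\tau\psi$ is a Schwartz function.

Let $K_0$ be the untrapped unitary operator at zero energy:

$$
K_0\xi=\frac{|\nabla|\xi}{2\pi}+\int\frac{\xi(\mathbf y')\,d^3y'}{2\pi^3(y^2+y'^2+\mathbf y\cdot\mathbf y')^2}.
$$

For bounded $\mathbf Z$ and $t\le1$, the kernel of $e^{-t(H_0-E)}$ differs from the free heat kernel by $O(t^{-2}e^{-|\mathbf Z-\mathbf Z'|^2/4t})$. The operator $R-\int_0^1e^{-t(H_0-E)}dt$ has a Schwartz kernel. Hence $R$ differs from the free Green function by $O(|\mathbf Z-\mathbf Z'|^{-2})$.

Let $\xi_0$ be $\xi$ multiplied by a smooth radial cutoff equal to $1$ on the unit ball. By (1), the function $w=K_0\xi_0$ satisfies

$$
|w|\le C\left(|\xi|+y^{-2}*|\xi|+1\right)\qquad(y<1/2). \tag{C1}
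$$

Away from the origin, $w$ is square integrable, because the commutator of $|\nabla|$ with the cutoff is bounded. At infinity it is $O(y^{-4})$.

The operator $K_0$ is a Mellin multiplier:

$$
K_0(y^{s-1}Y_{LM})=\gamma_L(s)\,y^{s-2}Y_{LM}.
$$

The symbol $\gamma_L$ is analytic for $|\operatorname{Re}s|<2$ and grows as $|\operatorname{Im}s|/2\pi$. Each zero gives a solution of the unitary hyperangular problem. By Ref. [2], such solutions have real $s^2>L(L+1)$. The only ones in this strip are the simple roots $\pm s_*$ for $L=1$.

Suppose $y^{1/2-\sigma}w\in L^2$, with $0<\sigma<2$ and $\sigma\ne s_*$. Shifting the Mellin contour from $\operatorname{Re}s=0$ to $\operatorname{Re}s=\sigma$ gives, near the origin,

$$
\xi=c\,y^{s_*-1}Y_{1M}+\xi_1,\qquad y^{-1/2-\sigma}\xi_1\in L^2. \tag{C2}
$$

The first term is present only if $L=1$ and $\sigma>s_*$.

The Stein–Weiss inequality [18] states that

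$$
\|y^{-b}(y^{-2}*u)\|\le C\|y^{1-b}u\|\qquad(-1/2<b<3/2).
$$

Since $\xi$ and $y^{-1/2}\xi$ are in $L^2$, the last two terms of (C1) meet the hypothesis on $w$ for every $\sigma<2$. The first term meets it for $\sigma=1$, so (C2) gives $y^{-3/2}\xi\in L^2$. The first term then meets it for every $\sigma<2$ as well. Taking $\sigma=1.9$ in (C2) proves (16).

In particular, $y^{-2}\xi\in L^2$. Let $\mathcal M=\int_0^1e^{tE}M_t\,dt$. By (15), both $|\nabla_y\mathcal M|$ and $y|\mathcal M|$ are $O((y+y')^{-5})$. The Schur test gives $\|h^{1/2}\mathcal M\xi\|\le C\|y^{-2}\xi\|$, and $T[1,1]-\mathcal M$ has a Schwartz kernel.

The remaining part of $K^>$ is a function of $h$ that equals $D$ up to a bounded term. The equation $K^>\xi=\sqrt2\tau\psi$ therefore implies $h\xi\in L^2$.
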